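\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cE}{\mathcal E}
\newcommand{\hs}{\mathscr H}
\newcommand{\Ls}{\mathscr L}
\newcommand{\Cinfty}{\mathscr C_0^\infty}
\newcommand{\loc}{{\rm loc}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

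\begin{document}

\title[Extremal eigenvalues of the Klein-Gordon equation]{Extremal eigenvalues of the Klein-Gordon equation up to and beyond the critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koppen, Tretter and Winklmeier proved that, under a smallness condition on the electric potential, eigenvalues bounding the spectral gap of the Klein-Gordon equation are simple and have strictly positive eigenfunctions. We prove this whenever the Klein-Gordon form is non-negative on an interval, which includes potentials of critical Hardy strength. For decaying potentials with subcritical singularities we follow the ground state further. At the coupling $g_c$ where the gap closes, it has geometric multiplicity one and algebraic multiplicity at most two. For an open dense set of couplings just above $g_c$, it becomes a pair of simple non-real eigenvalues. An example shows that this can fail along a sequence of couplings tending to $g_c$.
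\end{abstract}

\maketitle

\section{Introduction}

A charged scalar particle of mass $m>0$ in an electrostatic field obeys the Klein-Gordon equation
\[
 \big[(\partial_\tau-\im V)^2-\Delta+m^2\big]\widetilde u=0 .
\]
Here $\tau$ is time and $V\in\Ls^2_\loc(\R^n)$, $n\ge1$, is the real-valued potential energy; there is no magnetic field. Solutions $\widetilde u=\e^{\im\la\tau}u$ lead to the spectral problem
\begin{equation}\label{KG}
 T(\la)u:=\big(H_0-(\la-V)^2\big)u=0,\qquad H_0=-\Delta+m^2 .
\end{equation}

For weak potentials the spectrum of \eqref{KG} is real and has a gap $(\nu_-,\nu_+)$ separating particle from antiparticle states. If $\nu_-$ or $\nu_+$ is an eigenvalue, it is called a ground state. Najman \cite{Naj} proved the simplicity of the ground states for bounded $V$. Koppen, Tretter and Winklmeier \cite[Thm.~5.5]{KTW} proved simplicity and strict positivity for unbounded $V$ with $\|VH_0^{-\frac12}\|<1$. After a shift of the spectral parameter \cite[Rem.~4.6]{KTW}, their theorem covers the range $\theta(V)<1$, where
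\[
 \theta(V):=\inf_{c\in\R}\big\|(V-c)H_0^{-\frac12}\big\|\in[0,\infty].
\]
The later perturbation theory of Naki\'c and Veseli\'c \cite{NV} works in the same range.

For strong potentials, Schiff, Snyder and Weinberg \cite{SSW} found that the two ground states of a square well merge and become non-real. Popov \cite{Pop} attributed this merging to the short range of the potential; see \cite{Lv} for a survey and numerical results. For central potentials, Hall and Harb \cite{HH} showed that the coupling constant is a concave function of the ground state energy. The Pontryagin space theory of Langer, Najman and Tretter \cite{LNT} bounds the number of non-real eigenvalues from above, but does not show that there are any.

The purpose of this paper is to find the exact range of the ground state theorem and to describe what happens at its end. We prove the following.
\begin{enumerate}
\item[i)] If $\theta(V)\le1$, the ground states have one-dimensional eigenspaces spanned by strictly positive functions, and they are simple if $\nu_-<\nu_+$. No further assumption on $V$ is made. If $\theta(V)>1$, there is no positive eigenfunction at all (Theorem~\ref{thm:simple}).
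\item[ii)] Suppose that $V$ vanishes at infinity and that its relative bound is less than $\theta(V)$. For the potential $gV$, the gap closes at $g_c=1/\theta(V)$. The remaining point $\nu$ is always an eigenvalue, even if $\nu=\pm m$. Its algebraic multiplicity is at most two, and equals two if $|\nu|<m$ (Theorem~\ref{thm:critical}).
\item[iii)] For these $V$ and all $g$ in an open dense subset of some interval $(g_c,g_c+\eps)$, there is exactly one pair of non-real eigenvalues, and they are simple (Theorem~\ref{thm:nonreal}). So $g_c$ is exactly the threshold of instability. The subset is the whole interval for short-range and Coulomb tails (Proposition~\ref{prop:tails}), but not in general (Theorem~\ref{thm:counter}).
\end{enumerate}

The main difficulty is the case $\nu=\pm m$ of iii), in which the ground state enters the essential spectrum. In related Hamiltonian problems, embedded eigenvalues of negative energy are known to become non-real under a Fermi golden rule condition \cite{CPV}. We assume no such condition, and no rate of decay. Instead we continue the ground state to complex couplings. If it stayed real on an interval above $g_c$, its eigenfunction would continue holomorphically across that interval. We show that this is incompatible with the exact decay rate of the positive eigenfunction below $g_c$.

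Section~\ref{sec:T} defines $T$ without a strict form bound, and Section~\ref{sec:simple} proves i). Sections~\ref{sec:critical} and~\ref{sec:nonreal} prove ii) and iii). Section~\ref{sec:examples} contains the examples.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\Ls^2=\Ls^2(\R^n)$, and $\perp$ refers to this inner product. The Sobolev space $\hs^1$ carries $(u,v)_1=(\nabla u,\nabla v)+m^2(u,v)$ and the norm $\|\cdot\|_1$. A function is \emph{positive} if it is non-negative and non-zero. It is \emph{strictly positive} if its essential infimum on every compact set is positive. A \emph{Jordan chain} of $T$ at $\la$ is a sequence $u_0\neq0,u_1,\dots,u_{l-1}$ with $\sum_{k=0}^j\frac1{k!}T^{(k)}(\la)u_{j-k}=0$ for $j<l$. An eigenvalue is \emph{semi-simple} if all its chains have length one, and \emph{simple} if in addition $\dim\ker T(\la)=1$.

\section{The Klein-Gordon pencil $T$}\label{sec:T}

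For $u,v\in\Cinfty$ put
\[
 \ft(\la)[u,v]:=(u,v)_1-\int(\la-V)^2u\bar v,
\]
and let
\[
 J:=\{\la\in\R:\ft(\la)\ge0\}=\big\{\la\in\R:\|(V-\la)H_0^{-\frac12}\|\le1\big\}.
\]
The last norm is either always infinite, or a convex function of $\la$ tending to $\infty$ at $\pm\infty$. Hence $J\ne\emptyset$ if and only if $\theta:=\theta(V)\le1$, and then $J=[\nu_-,\nu_+]$. For strongly damped $\ft$, these are the numbers $\nu_\pm$ of \cite{KTW}.

If $\theta<\infty$, the forms $\ft(\la)$ extend to bounded forms on $\hs^1$. The \emph{relative bound} $b$ of $V$ is the infimum of all $\beta$ such that $\|Vu\|\le\beta\|\nabla u\|+C_\beta\|u\|$ on $\hs^1$. Clearly $b\le\theta$. The theory in \cite{KTW} assumes $b<1$; the next two lemmas allow $b=1$. The first is a version of the Allegretto-Piepenbrink theorem.

\begin{lemma}\label{lem:AP}
Let $0\le w\in\Ls^1_\loc$. Suppose that $\phi\in\Ls^2$ is positive, $w\phi\in\Ls^1_\loc$, and $H_0\phi=w\phi$ in the sense of distributions. Then $\phi$ is strictly positive and $\int w|u|^2\le\|u\|_1^2$ for $u\in\Cinfty$.
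\end{lemma}

\begin{proof}
The function $\phi(x)\cos(my)$ is non-negative and superharmonic on $\R^n\times\{|y|<\pi/2m\}$. The strong minimum principle gives the first claim. If the subscript $\eps$ denotes mollification, integration by parts gives
\[
 \|u\|_1^2=\int\phi_\eps^2\,|\nabla(u/\phi_\eps)|^2+\int\frac{(w\phi)_\eps}{\phi_\eps}\,|u|^2 .
\]
Drop the first term and apply Fatou's lemma.
\end{proof}

For closability results in the setting of local Kato class measures, compare \cite{TU}.

\begin{lemma}\label{lem:closable}
Let $0\le w\in\Ls^1_\loc$ and suppose that $\fq[u]:=\|u\|_1^2-\int w|u|^2\ge0$ on $\Cinfty$, and hence on $\hs^1$. Then:
\begin{enumerate}
\item[{\rm i)}] if $(u_j)\subset\hs^1$ is $\fq$-Cauchy and $u_j\to u$ in $\Ls^2$, then $wu_j\to wu$ in $\Ls^1_\loc$;
\item[{\rm ii)}] $\fq$ is closable in $\Ls^2$;
\item[{\rm iii)}] the null space of its closure is trivial or spanned by a strictly positive function.
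\end{enumerate}
\end{lemma}

\begin{proof}
i) We have $\fq[|u|]\le\fq[u]$ on $\hs^1$. So for $0\le\varphi\in\Cinfty$,
\[
 \int w|u|\varphi=(|u|,H_0\varphi)-\fq[|u|,\varphi]\le\|u\|\,\|H_0\varphi\|+\fq[u]^{\frac12}\fq[\varphi]^{\frac12}.
\]
Thus $(wu_j)$ is Cauchy in $\Ls^1_\loc$. An almost everywhere convergent subsequence identifies the limit.

ii) If $u=0$ in i), then $\fq[u_j,\varphi]=(u_j,H_0\varphi)-\int wu_j\bar\varphi\to0$ for $\varphi\in\Cinfty$. By density this holds for $\varphi\in\hs^1$. Letting $k\to\infty$ and then $j\to\infty$ in $\fq[u_j]=\fq[u_j,u_j-u_k]+\fq[u_j,u_k]$ gives $\fq[u_j]\to0$.

iii) The null space is invariant under conjugation. Let $u$ be a real element, and choose $u_j\to u$ in $\Ls^2$ with $\fq[u_j]\to0$. Then $|u_j|\to|u|$ and $\fq[|u_j|]\to0$. So $|u|$, and hence both $|u|\pm u$, lie in the null space. By i), these functions solve $H_0\phi=w\phi$. By Lemma~\ref{lem:AP}, $u=0$ or one of $\pm u$ is strictly positive. Two non-zero functions of this kind cannot be orthogonal.
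\end{proof}

If $b<1$, let $\cE:=\hs^1$. If $\theta\le1$, put $\nu_0:=\frac12(\nu_-+\nu_+)$ and let $\cE\subset\Ls^2$ be the domain of the closure of $\ft(\nu_0)$, with the form norm. The two definitions agree when both apply. We have
\begin{equation}\label{mid}
 \ft(\nu_0)=\tfrac12\ft(\nu_-)+\tfrac12\ft(\nu_+)+\tfrac14(\nu_+-\nu_-)^2\|\cdot\|^2 .
\end{equation}
If $\nu_-<\nu_+$, the quadratic polynomial $\ft$ is therefore bounded on $\cE$ at three points, and so at every $\la\in\C$.

Thus, if $b<1$ or $\nu_-<\nu_+$, the forms $\ft(\la)$ define bounded operators $T(\la)$ from $\cE$ to its antidual. The spectrum $\sigma(T)$ is the set where $T(\la)$ is not bijective. In the remaining case, $b=1$ and $\nu_-=\nu_+$, we define only $T(\nu_0)$. By Lemma~\ref{lem:closable}~i), eigenfunctions satisfy $V^2u\in\Ls^1_\loc$ and solve \eqref{KG} in the sense of distributions. For $b<1$, the eigenvalues and Jordan chains are those of \cite{KTW}.

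\section{Simplicity of the ground states}\label{sec:simple}

\begin{theorem}\label{thm:simple}
Let $V\in\Ls^2_\loc(\R^n)$ be real-valued.
\begin{enumerate}
\item[{\rm i)}] If $\theta>1$, there is no $\la\in\C$ for which \eqref{KG} has a positive solution $u\in\Ls^2$ with $V^2u\in\Ls^1_\loc$.
\item[{\rm ii)}] If $\theta\le1$, each of $\ker T(\nu_\pm)$ is trivial or spanned by a strictly positive function. No other eigenvalue has a positive eigenfunction.
\item[{\rm iii)}] If $\theta\le1$, and $b<1$ or $\nu_-<\nu_+$, then $\nu_\pm\in\sigma(T)\subset(-\infty,\nu_-]\cup[\nu_+,\infty)$.
\item[{\rm iv)}] If $\theta\le1$ and $\nu_-<\nu_+$, all eigenvalues are semi-simple. In particular, if $\nu_-$ or $\nu_+$ is an eigenvalue, it is simple.
\end{enumerate}
\end{theorem}

\begin{proof}
i) Let $u$ be such a solution. If $\la\notin\R$, the imaginary part of \eqref{KG} gives $(\Re\la-V)u=0$. Then $(H_0+(\Im\la)^2)u=0$, which is impossible. So $\la$ is real, and Lemma~\ref{lem:AP} shows that $\la\in J$.

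iii) For $\zeta=\la-\nu_0$ we have
\[
 \Im\big(\bar\zeta\,\ft(\la)[u]\big)=-\Im\zeta\,\big(\ft(\nu_0)[u]+|\zeta|^2\|u\|^2\big).
\]
By the Lax-Milgram lemma, $T(\la)$ is bijective for $\la\notin\R$. For $\la\in(\nu_-,\nu_+)$, concavity gives $\ft(\la)\ge c\,\ft(\nu_0)$ with $c>0$, and $\ft(\nu_0)$ is coercive on $\cE$ by \eqref{mid}. So $T(\la)$ is bijective. If $T(\nu_\pm)\ge0$ were bijective, it would be coercive, and $\nu_\pm$ would be an interior point of $J$.

ii) Every $u\in\ker T(\nu_\pm)$ is an $\Ls^2$-limit of functions $u_j\in\hs^1$ with $\ft(\nu_\pm)[u_j]\to0$. So Lemma~\ref{lem:closable}~iii) applies with $w=(\nu_\pm-V)^2$. An eigenvalue with a positive eigenfunction lies in $J$ by the proof of i), and it is not an interior point by iii).

iv) We argue as in \cite[Thm.~3.5]{KTW}. If $u_0,u_1$ is a Jordan chain at the real point $\la$, then $\ft(\la)[u_0]=\ft'(\la)[u_0]=0$. Hence $\ft(\nu_0)[u_0]=-(\nu_0-\la)^2\|u_0\|^2\le0$, contrary to \eqref{mid}.
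\end{proof}

\section{The critical coupling}\label{sec:critical}

From now on, unless stated otherwise, $V$ vanishes at infinity in the following sense:
\begin{equation}\tag{V}\label{V}
 \theta<\infty,\qquad \eta_R:=\big\|1_{\{|x|>R\}}VH_0^{-\frac12}\big\|\to0\quad(R\to\infty).
\end{equation}
We write $\ft_g$, $T_g$, $J_g$, $\nu_\pm(g)$ for the objects belonging to $gV$, $g>0$. For $V\ne0$ we have $\theta>0$, and $J_g\ne\emptyset$ exactly for $g\le g_c:=1/\theta$. Testing with distant translates of wide bump functions shows that $J_g\subset[-m,m]$.

For $g>1/b$, the form $\ft_g(\la)$ is unbounded below for every real $\la$. So if $b=\theta$, Theorem~\ref{thm:simple} already covers all couplings for which the forms are semi-bounded. We therefore assume $b<\theta$. This holds, for instance, if $VH_0^{-\frac12}$ is compact and non-zero. In this section and the next we replace $V$ by $g_cV$, so that
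\begin{equation}\label{norm}
 g_c=\theta=1>b .
\end{equation}

\begin{lemma}\label{lem:compact}
If $u_j\wto0$ in $\hs^1$, then $\int|V||u_j|^2\to0$ and $\|Vu_j\|\le b\|\nabla u_j\|+o(1)$. In particular, $V:\hs^1\to\hs^{-1}$ is compact, and for $\la\in\R$, $g>0$,
\begin{equation}\label{weak}
 \ft_g(\la)[u_j]\ge(1-g^2b^2)\|\nabla u_j\|^2+(m^2-\la^2)\|u_j\|^2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in\Cinfty$, $0\le\chi\le1$, be equal to $1$ for $|x|\le R$. Then
\[
 \int|V||u_j|^2\le\|Vu_j\|\,\|\chi u_j\|+\eta_R\|u_j\|_1\|u_j\|,\qquad
 \|Vu_j\|\le\|V\chi u_j\|+\eta_R\|u_j\|_1 .
\]
By Rellich's theorem, $\|\chi u_j\|\to0$ and $\|V\chi u_j\|\le\beta\|\nabla u_j\|+o(1)$ for each $\beta>b$. Let $R\to\infty$ and $\beta\downarrow b$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $g\le1$ and let $\la\in(-m,m)$ be an end point of $J_g$. Then $0$ is an isolated simple eigenvalue of the self-adjoint operator in $\Ls^2$ associated with $\ft_g(\la)$.
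\end{lemma}

\begin{proof}
The form is non-negative. It is not coercive on $\hs^1$, because $\la$ is an end point. As $gb<1$, the spectrum of the operator begins at $0$. By \eqref{weak}, its essential spectrum lies in $[m^2-\la^2,\infty)$. Simplicity follows from Theorem~\ref{thm:simple}~ii).
\end{proof}

The \emph{charge} of an eigenfunction $u$ of $T_g$ at a real point $\la$ is $q=\int(\la-gV)|u|^2$. It satisfies
\begin{equation}\label{charge}
 \ft_g(\la')[u]=-2(\la'-\la)\,q-(\la'-\la)^2\|u\|^2,\qquad\la'\in\R .
\end{equation}
For complex couplings we use the variables $z=\la/g$ and $t=1/g$, and put
\[
 S(z,t):=t^2H_0-(z-V)^2:\hs^1\to\hs^{-1},\qquad Q(z;u):=\int(\Re z-V)|u|^2 .
\]
Thus $S(z,t)=t^2T_{1/t}(z/t)$, and $q=gQ(z;u)$ for real $z$ and $t>0$.

\begin{definition}
A triple $(z,t,u)$ is a \emph{particle state} if $0\ne u\in\ker S(z,t)$ and $Q(z;u)\ge0$.
\end{definition}

\begin{lemma}\label{lem:limit}
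Let $(z_j,t_j,u_j)$ be particle states with $\|u_j\|_1=1$, $u_j\wto u$ and $(z_j,t_j)\to(z,t)$, where $\Re z<0$ and $t\in(b,\infty)$. Then $(z,t,u)$ is a particle state.
\end{lemma}

\begin{proof}
Clearly $S(z,t)u=0$. Since $V$ is compact and $\Re z<0$, we have $Q(z;u)\ge\limsup Q(z_j;u_j)\ge0$. Suppose that $u=0$. Then $|\Re z_j|\,\|u_j\|^2\le\int|V||u_j|^2\to0$. The eigenvalue equation now gives $t^2\|\nabla u_j\|^2-\|Vu_j\|^2\to0$. By Lemma~\ref{lem:compact}, $\|\nabla u_j\|\to0$, which contradicts $\|u_j\|_1=1$.
\end{proof}

\begin{theorem}\label{thm:critical}
Assume \eqref{V} and \eqref{norm}. Then $J_1$ is a single point $\nu\in[-m,m]$, and $\ker T_1(\nu)$ is spanned by a strictly positive function $\phi$, $\|\phi\|=1$. Every Jordan chain at $\nu$ has length at most two. Moreover:
\begin{enumerate}
\item[{\rm i)}] if $|\nu|<m$, then $Q(\nu;\phi)=0$ and there is a chain of length two;
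\item[{\rm ii)}] if $\nu=\mp m$, then $\pm Q(\nu;\phi)\ge0$, and $\nu$ is simple if $Q(\nu;\phi)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\nu_-<\nu_+$, then $\ft_1(\nu_0)$ is coercive on $\cE=\hs^1$ by \eqref{mid}, so $\theta<1$. Hence $J_1=\{\nu\}$.

i) The function $\phi$ exists by Lemma~\ref{lem:end}. The lowest eigenvalue of the operator associated with $\ft_1(\la)$ is analytic near $\nu$ and has its maximum there. So its derivative $-2Q(\nu;\phi)$ vanishes. The Fredholm alternative provides $u_1$ with $T_1(\nu)u_1=-2(V-\nu)\phi$.

ii) By the symmetry $(V,\la)\mapsto(-V,-\la)$ we may take $\nu=-m$. For $g<1$, the set
\[
 J_g/g=\{z\in\R:\|(V-z)H_0^{-\frac12}\|\le1/g\}
\]
is a non-degenerate interval containing $-m$, and it shrinks to $\{-m\}$ as $g\uparrow1$. Hence
\begin{equation}\label{nuplus}
 -m<\nu_+(g)\to-m\qquad(g\uparrow1).
\end{equation}
By Lemma~\ref{lem:end}, $\nu_+(g)$ is an eigenvalue for $g$ near $1$. Its charge is positive by \eqref{charge} with $\la'=\nu_-(g)$. Lemma~\ref{lem:limit} yields a particle state $(-m,1,\phi)$, and Theorem~\ref{thm:simple}~ii) applies to it.

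Finally, a chain $\phi,u_1$ satisfies $T_1(\nu)u_1=-T_1'(\nu)\phi$. Pairing with $\phi$ gives $Q(\nu;\phi)=0$. A third element would satisfy $T_1(\nu)u_2+T_1'(\nu)u_1=\phi$. Pairing with $\phi$ gives $1=(u_1,T_1'(\nu)\phi)=-\ft_1(\nu)[u_1]\le0$, which is absurd.
\end{proof}

\section{Criteria for non-real spectrum}\label{sec:nonreal}

We keep the assumptions and notation of Theorem~\ref{thm:critical}. The first lemma is the usual count in a space with one negative square, compare \cite{LNT}.

\begin{lemma}\label{lem:one}
Let $0<g<1/b$ and $\la_1\in\R$, and suppose that $\ft_g(\la_1)$ is positive definite on $\hs^1\cap\phi^\perp$. Call an eigenvalue $\la$ of $T_g$ \emph{distinguished} if either $\Im\la>0$, or $\la<\la_1$ and some eigenfunction has non-negative charge. Then there is at most one distinguished eigenvalue, and it is simple if it is non-real.
\end{lemma}

\begin{proof}
The form $E[(u,v)]=\ft_g(\la_1)[u]+\|v\|^2$ on $\hs^1\times\Ls^2$ is positive definite on a hyperplane. So it is not non-positive on any two-dimensional subspace. The operator
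\[
 A(u,v)=\big(v,\;T_g(\la_1)u+T_g'(\la_1)v\big),\qquad u,v\in\hs^1,\quad T_g(\la_1)u\in\Ls^2,
\]
is symmetric with respect to $E$. A Jordan chain $u_0,u_1$ of $T_g$ at $\la=\la_1+\zeta$ gives the chain $(u_0,\zeta u_0)$, $(u_1,\zeta u_1+u_0)$ of $A$ at $\zeta$. Root vectors of $A$ at $\zeta$ and $\zeta'$ are $E$-orthogonal if $\zeta\neq\overline{\zeta'}$. In particular, $E$ vanishes on the root subspace of a non-real $\zeta$. For real $\zeta<0$ and charge $q\ge0$, \eqref{charge} gives $E[(u_0,\zeta u_0)]=2\zeta q\le0$. If the lemma were false, $E$ would thus be non-positive on a two-dimensional subspace.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $\nu=-m$. For every $M>0$ there is $\delta_M\in(0,m)$ such that
\[
 \ft_g(-m+\delta)[u]\ge\frac\delta m\|u\|_1^2\qquad\text{if }u\perp\phi,\quad0<\delta\le\delta_M,\quad|g-1|\le M\delta .
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for $u_j\perp\phi$ with $\|u_j\|_1=1$, $\delta_j\downarrow0$ and $g_j=1+s_j\delta_j$, $|s_j|\le M$. We have
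\begin{equation}\label{expand}
 \ft_{g_j}(-m+\delta_j)[u_j]=\ft_1(-m)[u_j]+2\delta_j\int(m+V)(1-s_jV)|u_j|^2+O(\delta_j^2).
\end{equation}
As $\ft_1(-m)\ge0$, it follows that $\ft_1(-m)[u_j]\to0$. Every weak limit point of $(u_j)$ therefore lies in $\C\phi\cap\phi^\perp$, so $u_j\wto0$. By \eqref{weak} and Lemma~\ref{lem:compact}, $\|\nabla u_j\|\to0$ and $\|Vu_j\|\to0$. Hence $\|u_j\|\to1/m$, and the integral in \eqref{expand} tends to $1/m$. So \eqref{expand} is at least $\delta_j(2/m+o(1))$, a contradiction.
\end{proof}

The next lemma concerns the decay exponent
\[
 \Gamma(u):=\limsup_{\N\ni R\to\infty}\frac1R\log\big\|1_{\{|x|>R\}}u\big\| .
\]
Part i) uses the method of exponential weights of Combes and Thomas \cite{CT} and Agmon \cite{Ag}.

\begin{lemma}\label{lem:decay}
Let $g,\la\in\C$ with $\la^2\notin[m^2,\infty)$, and let $\kappa=\sqrt{m^2-\la^2}$, $\Re\kappa>0$. Suppose that $u\in\hs^1$ solves $H_0u=(\la-gV)^2u$. Then:
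\begin{enumerate}
\item[{\rm i)}] $\Gamma(u)\le-\Re\kappa$;
\item[{\rm ii)}] $\Gamma(u)=-\kappa$ if $g,\la$ are real and $u$ is strictly positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation reads $(-\Delta+\kappa^2)u=Wu$ with $W=g^2V^2-2\la gV$. By \eqref{V}, $\int|W||v|^2\le o(1)\|v\|_1^2$ as $R\to\infty$, uniformly for $v$ supported in $|x|\ge R$.

i) Let $\kappa=\kappa_1+\im\kappa_2$, $0<a<\kappa_1$ and $f=a\min\{|x|,L\}$. Let $\chi$ be smooth, equal to $0$ for $|x|\le R$ and to $1$ for $|x|\ge R+1$. Then $h:=(-\Delta+\kappa^2-W)\chi u$ lies in $\Ls^2$ and has compact support. For $v=\e^f\chi u$ we obtain
\[
 \|\nabla v\|^2-\|v\nabla f\|^2+2\im\Im(\nabla v,v\nabla f)+\kappa^2\|v\|^2=\int W|v|^2+(\e^fh,v).
\]
After multiplication by $\bar\kappa$, the real part of the left side is at least
\[
 \kappa_1\|\nabla v\|^2-2a|\kappa_2|\,\|\nabla v\|\,\|v\|+\kappa_1(|\kappa|^2-a^2)\|v\|^2 .
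\]
This quadratic form in $(\|\nabla v\|,\|v\|)$ has determinant $|\kappa|^2(\kappa_1^2-a^2)>0$. So for large $R$ we get $\|v\|_1\le C\|\e^{a|x|}h\|$, uniformly in $L$. Hence $\e^{a|x|}u\in\Ls^2$.

ii) Choose a real $\psi\in\Cinfty$ with $\|\psi\|=1$ and $\|\nabla\psi\|\le\eps$, and let $\psi_y=\psi(\cdot-y)$. Test the equation with $\psi_y^2/u\in\hs^1$. For $X=\|\psi_y\nabla\log u\|$ this gives $X^2\le2\eps X+\kappa^2+o(1)$ as $|y|\to\infty$. So $X\le\kappa+3\eps$ for large $|y|$. The function $\ell(y)=\int\psi_y^2\log u$ satisfies $|\nabla\ell|\le X$, whence $\ell(y)\ge-(\kappa+3\eps)|y|-C$. Jensen's inequality gives $\|\psi_yu\|\ge\e^{\ell(y)}$. Thus $\Gamma(u)\ge-\kappa-3\eps$.
\end{proof}

We also need the operator Rouch\'e theorem of Gohberg and Sigal \cite{GS}. Let $F$ be holomorphic and Fredholm-valued near the closure of a disc or half-disc, and invertible on its boundary. Then $F$ has finitely many eigenvalues inside, and their total algebraic multiplicity is unchanged under uniformly small holomorphic perturbations of $F$.

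Suppose further that $z$ is a simple eigenvalue of $S(\cdot,t)$, that $S(z,t)$ is Fredholm of index $0$, and that the eigenfunction satisfies $(u,\phi)=1$. Then $z$ and $u$ depend holomorphically on $t$. This follows from the implicit function theorem, since $(v,\zeta)\mapsto(Sv+\zeta\,\partial_zS\,u,\,(v,\phi))$ is bijective.

\begin{theorem}\label{thm:nonreal}
Assume \eqref{V} and \eqref{norm}. There is $\eps>0$ such that for each $g\in(1,1+\eps)$ one of the following holds:
\begin{enumerate}
\item[{\rm a)}] $T_g$ has exactly two non-real eigenvalues $\la(g)$, $\overline{\la(g)}$, and they are simple;
\item[{\rm b)}] all eigenvalues of $T_g$ are real, and one of them, $\la(g)$, satisfies $|\la(g)|>m$.
\end{enumerate}
Here $\la(g)\to\nu$ as $g\downarrow1$. Case {\rm a)} holds on an open dense subset of $(1,1+\eps)$. If $|\nu|<m$, it holds on the whole interval, and $\la(g)=\nu+\im c\sqrt{g-1}+O(g-1)$ with $c>0$.
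\end{theorem}

\begin{proof}
Conjugation shows that the eigenvalues and their multiplicities are symmetric about $\R$.

Suppose first that $|\nu|<m$. By Lemma~\ref{lem:end} and analytic perturbation theory \cite[Sect.~VII.4]{Kato}, the operator associated with $\ft_g(\la)$ has an eigenvalue $\mu(\la,g)$ that is holomorphic near $(\nu,1)$. At this point $\mu=\partial_\la\mu=0$ and
\[
 \partial_g\mu=2\int V(\nu-V)\phi^2=2\nu Q(\nu;\phi)-2\|\phi\|_1^2<0 .
\]
For real $\la$ we have $\mu(\la,1)\le\ft_1(\la)[\phi]=-(\la-\nu)^2$, so $\partial_\la^2\mu\le-2$. By the Weierstrass preparation theorem, $\mu(\cdot,g)$ has the zeros $\nu\pm\im c\sqrt{g-1}+O(g-1)$. The form $\ft_1(\nu)$ is coercive on $\hs^1\cap\phi^\perp$. So Lemma~\ref{lem:one} applies with $\la_1=\nu$ for $g$ near $1$, and a) follows.

By symmetry, it remains to treat $\nu=-m$.

\smallskip
\emph{Step 1: Localisation.} By Lemma~\ref{lem:cone} with $M=1$, Lemma~\ref{lem:one} applies with $\la_1=-m+\delta_1$ for all $g$ near $1$. Let
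\[
 D=\{z:|z+m|<\delta_1/2,\ \Im z>0\},\qquad B=\{t:|t-1|<\rho\},\qquad B_+=B\cap\{\Im t>0\}.
\]
If $0<\rho<1-b$ is small, the following hold.
\begin{enumerate}
\item[(1)] For real $t\in B$, at most one $z\in\overline D$ belongs to a particle state $(z,t,u)$.
\item[(2)] For $t\in(1,1+\rho)$, this point is $t\nu_+(1/t)$. For $t=1$, it is $-m$.
\item[(3)] All particle states with $t\in B$ and $z\in\overline D$ satisfy $|z+m|<\delta_1/4$ and $\|u\|_1\le C|(u,\phi)|$.
\end{enumerate}
Indeed, (1) is Lemma~\ref{lem:one}, and (2) follows from \eqref{nuplus} and the proof of Theorem~\ref{thm:critical}. For (3), consider particle states with $t_j\to1$, $z_j\in\overline D$ and $\|u_j\|_1=1$. By Lemma~\ref{lem:limit}, $z_j\to-m$, and every weak limit point of $(u_j)$ is a non-zero multiple of $\phi$.

\smallskip
\emph{Step 2: Continuation to complex couplings.} Let $t\in B_+$ and $z\in\overline D$. Since $\Im z^2\le0<\Im t^2$, the operator $t^2H_0-V^2-z^2$ has coercive imaginary part. As $V$ is compact, $S(z,t)$ is Fredholm of index $0$. For $u\in\ker S(z,t)$, taking imaginary parts gives
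\begin{equation}\label{imag}
 \Re t\,\Im t\,\|u\|_1^2=\Im z\;Q(z;u).
\end{equation}
So an eigenvalue $z\in\overline D$ is non-real and belongs to a particle state. By (3), there are no eigenvalues on $\partial D$. Hence the total multiplicity of the eigenvalues in $D$ is constant on $B_+$.

To compute it, let $t\to t_0\in(1,1+\rho)$. By Lemma~\ref{lem:limit} and (2), all these eigenvalues tend to $z_0=t_0\nu_+(1/t_0)$. By Theorem~\ref{thm:simple} and Lemma~\ref{lem:end}, $z_0$ is a simple eigenvalue of $S(\cdot,t_0)$, and $S(z_0,t_0)$ is Fredholm of index $0$. It is isolated, because there are regular points arbitrarily close to its left. So for $t$ near $t_0$ there is exactly one eigenvalue near $z_0$, counted with multiplicity. It has $Q>0$ by continuity, and thus lies in $D$ by \eqref{imag}. The total multiplicity is therefore one.

We obtain holomorphic functions $z(t)\in D$ and $u(t)\in\ker S(z(t),t)$ on $B_+$ with $(u(t),\phi)=1$. By (3), $u$ is bounded in $\hs^1$. By Lemma~\ref{lem:limit} and (1), $z$ extends continuously to $B\cap\R$. For real $g$, the number $\la(g):=g\,z(1/g)$ is the distinguished eigenvalue of $T_g$. By Lemma~\ref{lem:one}, a) holds if $\la(g)\notin\R$, and otherwise all eigenvalues are real. The first condition is open.

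\smallskip
\emph{Step 3: If $g>1$ is near $1$ and $\la(g)$ is real, then $\la(g)<-m$.} Otherwise there are $g_j\downarrow1$ with $d_j:=\la(g_j)+m\ge0$. Then $d_j\to0$, and by Step~1 there are eigenfunctions $u_j\wto\phi$. As $J_{g_j}=\emptyset$, the form $\ft_{g_j}(\la(g_j))$ takes a negative value. It also has a null space, so it is non-positive on a two-dimensional subspace. Lemma~\ref{lem:cone}, with arbitrary $M$, now forces $d_j/(g_j-1)\to0$.

Subtract the equations $\ft_{g_j}(\la(g_j))[u_j,\phi]=0$ and $\ft_1(-m)[u_j,\phi]=0$, divide by $g_j-1$, and pass to the limit. This gives $\int V(m+V)\phi^2=0$. However,
\[
 \int V(m+V)\phi^2=\|\phi\|_1^2+m\,Q(-m;\phi)>0 .
\]
We decrease $\rho$ so that the claim holds whenever $1/g\in(1-\rho,1)$. It remains to prove density.

\smallskip
\emph{Step 4: If $z$ is real on an open interval $I\subset B\cap\R$, then $z$ and $u$ continue holomorphically across $I$.} For $z$ this is the Schwarz reflection principle, and $z'\ge0$ on $I$ because $\Im z>0$ on $B_+$. Let $t_0\in I$, $z_0=z(t_0)$ and $\mathcal N=\ker S(z_0,t_0)$. Let $u_0\in\mathcal N$ be a weak limit point of $u(t)$ as $t\to t_0$ in $B_+$. For $v\in\mathcal N$, the functional $\big(S(z(t),t)-S(z_0,t_0)\big)u(t)$ vanishes on $v$. Dividing by $t-t_0$, we get
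\[
 t_0\,(u_0,v)_1=z'(t_0)\big((z_0-V)u_0,v\big),\qquad v\in\mathcal N .
\]
The coefficients are real and $\mathcal N$ is invariant under conjugation. So $w=u_0-\overline{u_0}$ satisfies the same relation, and $v=w$ gives $t_0\|w\|_1^2=z'(t_0)Q(z_0;w)$. If $w\ne0$, then $(z_0,t_0,w)$ is a particle state with $(w,\phi)=0$, contrary to (3).

Hence $\Im u(t)\wto0$ as $t\to t_0$. Apply the reflection principle to $(u(t),f)$ for every real $f\in\Ls^2$. It follows that $u(\bar t):=\overline{u(t)}$ defines a bounded, weakly holomorphic, and hence holomorphic, $\Ls^2$-valued continuation across $I$.

\smallskip
\emph{Step 5: Density.} By (2) and Step~4, $z$ and $u$ are holomorphic on the slit disc $G=B\setminus(1-\rho,1]$. Suppose that $z$ is real on an open interval $I\subset(1-\rho,1)$. Then $z$ and $u$ are holomorphic on the open set $G\cup I$.

The functions $R^{-1}\log\|1_{\{|x|>R\}}u(t)\|$ are subharmonic on $G\cup I$ (or identically $-\infty$) and bounded above by $C/R$. By Fatou's lemma, $h(t):=\Gamma(u(t))$ satisfies the sub-mean value inequality on all closed discs in $G\cup I$.

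For $t\in B_+$ we have $0<\arg(z(t)/t)<\pi$, and for $t\in(1,1+\rho)$ we have $|z(t)/t|<m$. Therefore
\[
 k(t):=\Re\sqrt{m^2-(z(t)/t)^2}
\]
is positive and harmonic on $G$. By Step~3, it extends continuously by $0$ to $I$. Lemma~\ref{lem:decay} shows that $h+k\le0$ on $G$. Equality holds on $(1,1+\rho)$, where $u(t)$ is strictly positive.

If $h+k$ vanishes at a point, the sub-mean value inequality makes it vanish almost everywhere on every disc in $G$ about that point. The set of points near which $h+k=0$ almost everywhere is thus non-empty, open and closed in $G$. Since $G$ is connected, $h=-k$ almost everywhere.

Fix $t_0\in I$ and a small $s>0$, and choose $t_j\to t_0$ in $G$ with $h(t_j)=-k(t_j)$. The sub-mean value inequality for $h$ gives
\[
 k(t_j)\ge\frac1{\pi s^2}\int_{|t-t_j|<s}k .
\]
The left side tends to $0$ and the right side to a positive number. This contradiction completes the proof.
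\end{proof}

Without the normalisation \eqref{norm}, we obtain a spectral characterisation of the range of Theorem~\ref{thm:simple}.

\begin{corollary}
Suppose that $V$ satisfies \eqref{V} and $b<1$. Then $\theta(V)\le1$ if and only if $T_g$ has only real eigenvalues for every $g\in(0,1]$.
\end{corollary}

\begin{proof}
If $\theta\le1$, apply Theorem~\ref{thm:simple}~iii). If $\theta>1$, then $b<\theta$ and $g_c<1$, so Theorem~\ref{thm:nonreal} applies.
\end{proof}

\section{Examples of potentials}\label{sec:examples}

The first result is the end point case of \cite[Thm.~6.1]{KTW}, which requires $\gamma<(n-2)/2$. The end point appears in \cite{Naj}, and its treatment there is questioned in \cite[Rem.~6.2]{KTW}. We do not assume \eqref{V} for this result.

\begin{corollary}\label{cor:hardy}
Let $n\ge3$ and $\gamma=(n-2)/2$. Suppose that there are $q_-<q_+$ such that $(V(x)-q_\pm)^2\le m^2+\gamma^2|x|^{-2}$ almost everywhere. Then $\sigma(T)\subset(-\infty,q_-]\cup[q_+,\infty)$ and all eigenvalues are semi-simple. If $\nu_-$ or $\nu_+$ is an eigenvalue, it is simple with a strictly positive eigenfunction.
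\end{corollary}

\begin{proof}
Hardy's inequality gives $q_\pm\in J$. Apply Theorem~\ref{thm:simple}.
\end{proof}

\begin{example}[Critical Coulomb potential]
For $V=-\gamma/|x|$, Corollary~\ref{cor:hardy} applies with $q_-=-m$ and $q_+=0$. Here $b=\theta=1$, so no shift brings $V$ into the range of \cite{KTW}. A computation shows that \eqref{KG} is solved by
\[
 \la=\frac m{\sqrt{1+(n-2)^2}},\qquad u(x)=|x|^{-\gamma}\e^{-(n-2)\la|x|}.
\]
For $v\in\Cinfty(\R^n\setminus\{0\})$ we have
\[
 \ft(\nu_0)\big[|x|^{-\gamma}v\big]=\int|x|^{2-n}\Big(|\nabla v|^2+\Big(m^2-\nu_0^2-\frac{2\nu_0\gamma}{|x|}\Big)|v|^2\Big).
\]
Logarithmic cut-offs at the origin now show that $u\in\cE$, although $u\notin\hs^1$. Thus $\la=\nu_+$, and this eigenvalue is simple.
\end{example}

Part i) of the next proposition confirms the merging of the ground states for all short-range potentials in dimensions $n\le3$, without symmetry or sign conditions.

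\begin{proposition}\label{prop:tails}
Assume \eqref{V} and \eqref{norm}. Case {\rm a)} of Theorem~{\rm\ref{thm:nonreal}} holds for all $g\in(1,1+\eps)$ under either of the following conditions:
\begin{enumerate}
\item[{\rm i)}] $n\le3$ and $V(x)=o(|x|^{-2})$ at infinity; in this case $|\nu|<m$;
\item[{\rm ii)}] $V=V_1+V_2$ with bounded $V_1$ and $V_2\in\mathscr C^1$, where $|x|V_1$, $V_2$ and $|x||\nabla V_2|$ tend to $0$ at infinity.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Suppose that $|\nu|=m$, and put $c=n(4-n)/4>0$. For large $|x|$, the function $\phi$ is continuous and $\Delta\phi\le2m|V|\phi\le c|x|^{-2}\phi$. The function $\psi=|x|^{-n/2}$ solves $\Delta\psi=c|x|^{-2}\psi$. The maximum principle gives $\phi\ge c'\psi$ near infinity with $c'>0$, contrary to $\phi\in\Ls^2$.

ii) For real $\la$, the potential $W=2\la gV-g^2V^2$ has a decomposition of the same kind. By the Kato-Agmon-Simon theorem \cite[Thm.~XIII.58]{RS}, $-\Delta+W$ then has no positive eigenvalues. This excludes case b).
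\end{proof}

\begin{example}[Step potential]
Condition \eqref{V} cannot be dropped from Theorem~\ref{thm:nonreal}. For $n=1$ and $V=\operatorname{sgn}x$ we have $b=0$ and $g_c=m$. An eigenfunction at a non-real point would be a multiple of $\e^{-\kappa_\pm|x|}$ on $\pm x>0$, with $\Re\kappa_\pm>0$. Matching at $0$ requires $\kappa_++\kappa_-=0$. So there are no non-real eigenvalues for any $g$.
\end{example}

Finally we show that case b) can occur arbitrarily close to $g_c$. The potential is of von Neumann-Wigner type, in the spirit of the constructions of Naboko \cite{Nab} and Simon \cite{Sim} for Schr\"odinger operators.

\begin{theorem}\label{thm:counter}
Let $n=m=1$. There are a bounded even potential $V\le0$ tending to $0$ at infinity, and couplings $g_j>g_c$ with $g_j\to g_c$, such that all eigenvalues of $T_{g_j}$ are real.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be the class of even potentials with $V=-2$ on $[-5,5]$, with $12x^{-2}\le-V\le\frac12$ for $|x|>5$, and with $\inf|V|>0$. For $\delta>0$ and $k\in(0,\pi/10)$ put
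\[
 \la=-1-\delta,\qquad g=\tfrac12\big(1+\delta+\sqrt{1+k^2}\,\big).
\]
Let $u$ be the even solution of $u''=(1-(\la-gV)^2)u$ with $u(0)=1$. On $[-5,5]$ we have $\la-gV=\sqrt{1+k^2}$ and $u=\cos kx$. Call $(\la,g)$ \emph{good for $V$} if $\int_5^\infty u^2<2$.

\smallskip
\emph{Step 1: For $V\in\mathcal V$ and $0<\delta\le\frac12\inf|V|$, there is $k$ such that $(\la,g)$ is good and $u>0$.} We have $1\le g<2$. For $x>5$ the equation is $u''=pu$, where $p=y(2-y)$ and $y=g|V|-\delta\in[\frac12|V|,1]$. So $p\ge6x^{-2}$, and $p$ is bounded away from $0$. The decaying solution is positive, and its logarithmic derivative at $5$ is
\[
 -\min\Big\{\int_5^\infty(v'^2+pv^2):v(5)=1\Big\}.
\]
This minimum is continuous in $k$ and lies between two positive constants. So it equals $k\tan5k$ for some $k\in(0,\pi/10)$, and then $u$ is positive and decays. Comparison with the solution $25x^{-2}$ of $v''=6x^{-2}v$ gives $\int_5^\infty u^2\le5/3$.

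\smallskip
\emph{Step 2: Let finitely many pairs $(\la_j,g_j)$, with distinct $\la_j$, be good for $V\in\mathcal V$. For each small $\eps>0$ and all large $R$, one can redefine $V$ on $|x|>R$, with values in $[-3\eps,-\eps]$, so that $V\in\mathcal V$ and all pairs remain good.}

Put $\omega_j^2=\la_j^2-1$ and $E=\sum_j(u_j'^2+\omega_j^2u_j^2)$. Then
\[
 E'=V\sum_j4\la_jg_ju_ju_j'+O(V^2)E .
\]
Given $x_0$, let $v_j$ solve $v_j''=-\omega_j^2v_j$ with the Cauchy data of $u_j$ at $x_0$, and put $f=\sum_j4\la_jg_jv_jv_j'$. This is a sum of sine waves with distinct frequencies $2\omega_j$, and the sum of their amplitudes is comparable to $E(x_0)$. By linear independence, $\int|f|\ge cE(x_0)$ over each unit interval. Also $|\int f|\le CE(x_0)$ over any interval. The constants depend only on the pairs.

Fix an integer $L$ with $cL-2C\ge2$, and define $V=-\eps(2+\operatorname{sgn}f)$ on $(x_0,x_0+L]$. There $u_j-v_j$ and its derivative are $O(\eps)E(x_0)^{\frac12}$. For small $\eps$ we get
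\[
 E(x_0+L)\le\big(1-2\eps+O(\eps^2)\big)E(x_0)\le(1-\eps)E(x_0).
\]
Iterating from $x_0=R$ gives $\int_R^\infty E\le C_\eps E(R)$, with $C_\eps$ independent of $R$. The original solutions lie in $\hs^2(\R)$, so $E(R)\to0$ as $R\to\infty$. We extend $V$ evenly and also require $12R^{-2}\le\eps\le\frac16$. The claim follows.

\smallskip
\emph{Step 3: Passing to the limit.} Start with any $V_0\in\mathcal V$. Given $V_{j-1}$, choose a new pair $(\la_j,g_j)$ by Step~1. Then obtain $V_j$ by applying Step~2 to the first $j$ pairs. We arrange that $\delta_j\downarrow0$ strictly, $\eps_j\to0$ and $R_j\uparrow\infty$. On each bounded set, $V_j$ is eventually equal to a fixed potential $V$, and $V(x)\to0$ at infinity.

For this $V$ we have $\int_5^\infty u_j^2\le2$, so $\la_j$ is an eigenvalue of $T_{g_j}$. Since $\int_0^5\cos^2k_jx\ge\frac52$ and $\delta_j\le\frac14$, its charge is at least $2\big(\frac52-2(1+\delta_j)\big)\ge0$. By \eqref{charge}, $\ft_{g_j}(\la)[u_j]<0$ for all $\la\ge-1$. Hence $J_{g_j}=\emptyset$ and $g_j>g_c$.

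On the other hand, Step~1 and Lemma~\ref{lem:AP} show that the form of $V_{j-1}$ at $(\la_j,g_j)$ is non-negative. So each limit point $g$ of $(g_j)$ satisfies $\ft_g(-1)\ge0$. It follows that $g_j\to g_c$ and $\nu=-1$. For large $j$, the real number $\la_j$ is therefore the distinguished eigenvalue of Lemma~\ref{lem:one}, and $T_{g_j}$ has no non-real eigenvalue.
\end{proof}

\end{document}
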